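# A short proof of the optimal inverse Littlewood–Offord theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the optimal inverse Littlewood–Offord theorem of Nguyen and Vu. It uses no Freiman-type theorem, no sumset estimate, and neither John's nor Minkowski's theorems. The main observation is that most coefficients are small *uniformly* on Halász's level set, and not only in mean square. Their fractional parts then generate a lattice of bounded rank, and a reduced basis of this lattice gives the progression. The same lemmas prove the continuous theorem of Nguyen and Vu without its logarithmic loss.

## 1. Introduction

Let $V=(v_1,\dots,v_n)$ be a sequence in a torsion-free abelian group, and let $\eta_1,\dots,\eta_n$ be independent uniform signs. Put
$$\rho(V)=\sup_x \mathbf P(\eta_1v_1+\dots+\eta_nv_n=x).$$
A *symmetric generalized arithmetic progression* (GAP) of rank $r\ge0$ is a set
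$$Q=\{x_1g_1+\dots+x_rg_r:\ x_j\in\mathbb Z,\ |x_j|\le N_j\}.$$
It is *proper* if the displayed sums are distinct.

**Theorem 1.** *For every $A\ge1$ there are $m_0$ and $K$ with the following property. If $m\ge m_0$ and $\rho=\rho(V)\ge m^{-A}$, then there is a proper symmetric GAP $Q$ of rank $r\le 2A$ that contains $v_i$ for all but at most $m$ indices $i$, and satisfies*
$$|Q|\le K\rho^{-1}m^{-r/2}.$$

Suppose $\rho(V)\ge n^{-C}$. Taking $m=\varepsilon n$ and $A=C+1$ gives the main theorem of Nguyen and Vu [NV, Theorem 2.1]. Taking $m=n'\in[n^\varepsilon,n]$ and $A=\max(1,C/\varepsilon)$ gives their stronger Theorem 2.5. Section 3 treats bounded $n$, general step distributions and the continuous case.

### Previous proofs

Tao and Vu proved the first inverse theorem of this form [TV2], and later came within a factor $n^\varepsilon$ of the optimal size [TV3]. I know of two proofs of the optimal bound.

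* Nguyen and Vu [NV] use Fourier analysis to bound an iterated sumset of most of $V$, and then apply their "long range inverse theorem". They deduce that theorem from the structure theorem for iterated sumsets in [TV1, Theorem 1.21]. This in turn rests on the Freiman-type theorems of Green and Ruzsa, a discrete John theorem, and a rank reduction argument.
* Tao [T] recovers the theorem from an inverse theorem for measures of polynomial growth. His proof uses the Breuillard–Green–Tao classification of approximate groups.

Eliseeva, Götze and Zaitsev [EGZ, GZ] derive related results, for very general distributions, from Arak's inequalities. In dimension one their size bound is $\max\{O(\rho^{-1}m^{-1/2}),1\}$, without the exponent $r/2$.

### What is new

The contribution is the proof, all of which is in Section 2. Its only inputs are Fourier inversion, Bessel's inequality and linear algebra. The long range inverse theorem is neither used nor reproved.

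Nguyen and Vu show that, for most $i$, the phase $v_i\cdot\xi$ is small in mean square over a level set $S$. We show that it is equally small, up to a constant, at *every* point of $S$ (Lemma 4). Uniformly small phases add without wrapping around the circle, so they can be treated as vectors in a real vector space. A single counting inequality, (1) below, then gives the rank, the properness and the size of the progression.

There are two by-products. The proof gives $K=\exp(O(A^2))$, whereas the constant recorded in [NV] for the long range inverse theorem is triply exponential. It also removes the logarithmic loss from the continuous theorem of [NV] (Theorem 5).

Several ingredients are borrowed, though all are proved here.

* Level sets are due to Halász [H], and (1) is a form of the dual-set bound in [NV].
* Viewing a Bohr set as the lattice points of a convex body goes back to Ruzsa [R]. Bounding the dimension of that lattice by counting appears in Sanders [S].
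* Dissociated sets were used for this problem in [TV2], and their repeated removal goes back at least to Bourgain [B].
* Lemma 2 is classical Hermite reduction, and the last step of Lemma 4 is the standard leverage-score computation.

## 2. Proof of Theorem 1

The $v_i$ generate a finitely generated torsion-free group, so we may assume that they lie in $\mathbb Z^D$. No constant will depend on $D$.

Let $\mathbb T=\mathbb R/\mathbb Z$, give $\mathbb T^D$ its Haar probability measure, and let $\|\theta\|_{\mathbb T}$ be the distance from $\theta$ to the nearest integer. Given $S\subseteq\mathbb T^D$ and $a\in\mathbb Z^D$, define
$$f_a:S\to(-\tfrac12,\tfrac12],\qquad f_a(\xi)\equiv a\cdot\xi \pmod 1,$$
and put
$$\|a\|_S=\|f_a\|_\infty=\sup_{\xi\in S}\|a\cdot\xi\|_{\mathbb T}.$$

### 2.1. A reduced basis

**Lemma 2.** *Let $\Gamma$ be a discrete subgroup spanning an $r$-dimensional real normed space $E$. Then $\Gamma$ has a $\mathbb Z$-basis $b_1,\dots,b_r$ such that*
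$$\sum_j|x_j|\,\|b_j\|\le 5^r\Big\|\sum_j x_jb_j\Big\|\qquad\text{for all }x\in\mathbb Z^r.$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $b_1$ be a shortest nonzero vector of $\Gamma$, so that $\Gamma\cap\mathbb Rb_1=\mathbb Zb_1$. Write $\bar z$ for the image of $z$ in $E/\mathbb Rb_1$, with the quotient norm.

Any $z\in\Gamma$ with $\bar z\ne0$ can be changed by an integer multiple of $b_1$ so that $\|z\|\le\|\bar z\|+\frac12\|b_1\|$. Since $\|b_1\|\le\|z\|$, we then have $\|b_1\|\le\|z\|\le2\|\bar z\|$. In particular, the image of $\Gamma$ is discrete. Take a basis of this image by induction, and lift it to $b_2,\dots,b_r\in\Gamma$ with $\|b_j\|\le2\|\bar b_j\|$. Then $b_1,\dots,b_r$ is a basis of $\Gamma$.

For $z=\sum x_jb_j$ we have
$$M:=\sum_{j\ge2}|x_j|\,\|b_j\|\le2\cdot5^{r-1}\|z\|,\qquad |x_1|\,\|b_1\|\le\|z\|+M.$$
The whole sum is therefore at most $(1+4\cdot5^{r-1})\|z\|\le5^r\|z\|$. ∎

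### 2.2. Uniformly small elements lie in a progression

**Lemma 3.** *Let $B\ge1$, and let $\delta>0$ be sufficiently small in terms of $B$. Let $S\subseteq\mathbb T^D$ have measure $\sigma\ge\delta^B$, and let $X\subset\mathbb Z^D$ be a finite set with $\|a\|_S\le\delta$ for all $a\in X$. Then:*

1. *The real span $E$ of the functions $f_a$, $a\in X$, has dimension $r\le B$.*
2. *$X$ lies in a proper symmetric GAP $Q$ of rank $r$ with $|Q|\le4(18r5^r\delta)^r/\sigma$.*

*Proof.* If $r=0$, then $X\subseteq\{0\}$ and we take $Q=\{0\}$ (reading $0^0=1$). So assume $r\ge1$.

Let $\Gamma\subset E$ be the additive group generated by the $f_a$, $a\in X$. For each $f\in\Gamma$ there is $\varphi(f)\in\mathbb Z^D$ such that
$$f(\xi)\equiv\varphi(f)\cdot\xi\pmod1\qquad\text{for all }\xi\in S.$$
It is unique, because a nontrivial character of $\mathbb T^D$ equals $1$ only on a null set. Hence $\varphi$ is a homomorphism, and $\varphi(f_a)=a$.

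Let $U=\{f\in\Gamma:\|f\|_\infty\le1/6\}$. Two members of $U$ that agree modulo $1$ are equal, so $\varphi$ is injective on $U$. For $f\in U$,
$$\operatorname{Re}\widehat{1_S}(\varphi(f))=\int_S\cos(2\pi f(\xi))\,d\xi\ge\sigma/2.$$
Bessel's inequality gives $|U|\,\sigma^2/4\le\sigma$, that is,
$$|U|\le4/\sigma. \tag{1}$$
In particular, $\Gamma$ is discrete.

*Part 1.* Let $s=\lfloor B\rfloor+1$, and suppose that $s$ of the $f_a$ are linearly independent. Their combinations with integer coefficients in $[0,1/(6s\delta)]$ are distinct members of $U$. Thus $(6s\delta)^{-s}\le4\delta^{-B}$, which is false for small $\delta$.

*Part 2.* Take the basis $b_1,\dots,b_r$ of $\Gamma$ given by Lemma 2 for the supremum norm. Let $N_j$ be the largest absolute value of the $j$th coordinate of any $f_a$, $a\in X$. Since these functions span $E$, we have $N_j\ge1$. Lemma 2 gives
$$N_j\|b_j\|_\infty\le5^r\delta. \tag{2}$$
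The progression $Q=\{\sum x_j\varphi(b_j):|x_j|\le N_j\}$ contains $X$.

Put $k=\lfloor1/(6r5^r\delta)\rfloor$. For small $\delta$ we have $k\ge1$, and hence $k\ge1/(12r5^r\delta)$. By (2), all integer combinations $\sum x_jb_j$ with $|x_j|\le kN_j$ lie in $U$. Since $\varphi$ is injective on $U$, the progression $Q$ is proper. By (1),
$$|Q|\le\prod_j3N_j\le\Big(\frac3{2k}\Big)^r|U|\le\frac{4(18r5^r\delta)^r}{\sigma}.\qquad∎$$

### 2.3. Most coefficients are uniformly small

**Lemma 4.** *Let $A\ge1$, let $m$ be sufficiently large in terms of $A$, and let $0<t\le A\log m$. Suppose that $v_1,\dots,v_n\in\mathbb Z^D$, that $S\subseteq\mathbb T^D$ has measure $\sigma\ge m^{-A}$, and that*
$$\sum_{i=1}^n\|v_i\cdot\xi\|_{\mathbb T}^2\le t\qquad\text{for all }\xi\in S.$$
*Then $\|v_i\|_S\le\sqrt{6At/m}$ for all but at most $m$ indices $i$.*

*Proof.* **Dissociated sets are small.** Call a set $J$ of indices *dissociated* if no nontrivial $\{0,\pm1\}$-combination of the $v_j$, $j\in J$, vanishes. For such a set, expanding the product below into characters gives
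$$\Big(\frac34\Big)^{|J|}=\int_{\mathbb T^D}\prod_{j\in J}\frac{3+\cos(2\pi v_j\cdot\xi)}4\,d\xi\ \ge\ \sigma e^{-10t}\ \ge\ m^{-11A}.$$
For the first inequality we restricted the integral to $S$ and used
$$\tfrac14(3+\cos2\pi\theta)=1-\tfrac12\sin^2\pi\theta\ge e^{-\sin^2\pi\theta}\ge e^{-10\|\theta\|_{\mathbb T}^2}.$$
Hence $|J|\le L:=40A\log m$.

**A crude bound.** Put $h=\lfloor m/(2L)\rfloor$. Choose $J_1,\dots,J_h$ in turn, each a maximal dissociated subset (possibly empty) of the indices not yet used. This uses at most $m/2$ indices. Let $I$ be the set of remaining indices.

Fix $i\in I$. By maximality, for each $s$ the element $v_i$ is a $\{0,\pm1\}$-combination of the $v_j$, $j\in J_s$. The triangle and Cauchy–Schwarz inequalities give
$$\|v_i\cdot\xi\|_{\mathbb T}^2\le L\sum_{j\in J_s}\|v_j\cdot\xi\|_{\mathbb T}^2.$$
The sets $J_s$ are disjoint, so summing over $s$ gives $h\|v_i\|_S^2\le Lt$. Thus $\|v_i\|_S^2=O_A(m^{-1}\log^3m)$, and so $\|v_i\|_S\le m^{-1/3}$ for large $m$.

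**The sharp bound.** Apply part 1 of Lemma 3 with $\delta=m^{-1/3}$ and $B=3A$. The functions $f_{v_i}$, $i\in I$, span a space of dimension at most $3A$. Since row rank equals column rank, so do the vectors
$$w_\xi=(f_{v_i}(\xi))_{i\in I}\in\mathbb R^I,\qquad\xi\in S.$$
Each $w_\xi$ has Euclidean length at most $\sqrt t$. Let $\Pi$ be the orthogonal projection onto their span, and let $e_i$ be the standard basis vectors. For every $\xi\in S$,
$$|f_{v_i}(\xi)|=|\langle\Pi e_i,w_\xi\rangle|\le|\Pi e_i|\sqrt t.$$
Therefore
$$\sum_{i\in I}\|v_i\|_S^2\le t\sum_{i\in I}|\Pi e_i|^2=t\operatorname{tr}\Pi\le3At.$$
So at most $m/2$ indices in $I$ have $\|v_i\|_S^2>6At/m$. ∎

### 2.4. Conclusion of the proof

Put $\psi(\xi)=\sum_i\|v_i\cdot\xi\|_{\mathbb T}^2$. We have $|\cos\pi\theta|\le1-\frac12\sin^2\pi\theta\le e^{-2\|\theta\|_{\mathbb T}^2}$, and the map $\xi\mapsto2\xi$ preserves Haar measure. Fourier inversion therefore gives
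$$\rho\le\int_{\mathbb T^D}\prod_i|\cos(2\pi v_i\cdot\xi)|\,d\xi\le\int_{\mathbb T^D}e^{-2\psi(2\xi)}\,d\xi=\int_{\mathbb T^D}e^{-2\psi(\xi)}\,d\xi.$$

For any measure $\mu$, any measurable $\psi\ge0$ and any $c>0$, we have $\int e^{-c\psi}d\mu=\int_0^\infty ce^{-ct}\mu\{\psi\le t\}\,dt$. Consequently
$$\int e^{-c\psi}d\mu\ge\rho\quad\Longrightarrow\quad\mu\{\psi\le t\}\ge\tfrac12\rho e^{ct/2}\ \text{ for some }t>0. \tag{3}$$
With $c=2$, we obtain a level set $S=\{\psi\le t\}$ of measure $\sigma\ge\rho e^t/2\ge m^{-2A}$. Since $\sigma\le1$, we also have $t\le2A\log m$.

By Lemma 4, with $2A$ in place of $A$, all but at most $m$ indices satisfy
$$\|v_i\|_S\le\delta:=\sqrt{12At/m}.$$
For large $m$ we have $\delta\le m^{-1/3}$, so $\sigma\ge\delta^{6A}$. By Lemma 3, these $v_i$ lie in a proper symmetric GAP $Q$ of rank $r\le6A$ with
$$|Q|\le8\big(18r5^r\sqrt{12A}\big)^r\;t^{r/2}e^{-t}\;\rho^{-1}m^{-r/2}.$$
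Since $t^{r/2}e^{-t}\le r^{r/2}$, this is at most $K\rho^{-1}m^{-r/2}$ with $K=\exp(O(A^2))$.

Finally, $1\le|Q|\le Km^{A-r/2}$ forces the integer $r$ to be at most $2A$ once $m$ is large in terms of $A$. Theorem 1 is proved. ∎

## 3. The other forms of the theorem

Nothing in this section is needed for Theorem 1.

### 3.1. Bounded $n$

The statements in [NV] are asymptotic in $n$, but bounded $n$ is easily included. Start with $Q=\{\sum x_iv_i:|x_i|\le1\}$. If $Q$ is not proper, its generators satisfy a bounded integer relation, which we may take to be primitive because the group is torsion-free. A bounded unimodular change of generators then makes one generator zero. So $Q$ lies in a symmetric GAP of smaller rank with bounded $N_j$. After at most $n$ such steps we reach a proper symmetric GAP of size $O_n(1)$ that contains every $v_i$.

### 3.2. General step distributions

Theorem 2.4 of [NV] allows independent integer-valued $\eta_i$ such that, for a constant $c>0$ and infinitely many primes $p$,
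$$\prod_i|\mathbf Ee^{2\pi\mathrm i\eta_i\theta_i}|\le\exp\Big(-c\sum_i\|\theta_i\|_{\mathbb T}^2\Big)\qquad\text{for all }\theta\in(p^{-1}\mathbb Z)^n.$$
By continuity this holds for all $\theta\in\mathbb R^n$. Fourier inversion gives $\rho\le\int e^{-c\psi}$, and (3) gives a level set with $\sigma\ge\frac12\rho e^{ct/2}$ and $t=O_{A,c}(\log m)$.

Lemmas 3 and 4 do not involve the $\eta_i$. Applying them as in §2.4 gives $r=O_{A,c}(1)$ and
$$|Q|\ll_{A,c}t^{r/2}e^{-ct/2}\rho^{-1}m^{-r/2}\ll_{A,c}\rho^{-1}m^{-r/2}.$$
Thus Theorem 1 holds for these distributions, with $m_0$ and $K$ depending also on $c$.

### 3.3. The continuous theorem

Let $z$ be a real random variable such that $\mathbf P(1\le|z-z'|\le C_z)\ge1/2$, where $z'$ is an independent copy of $z$. For $v_1,\dots,v_n\in\mathbb R^d$ and $\beta>0$, put
$$\rho=\sup_x\mathbf P\Big(\Big|\sum_i z_iv_i-x\Big|\le\beta\Big),$$
where the $z_i$ are independent copies of $z$. From now on, constants may depend on $A$, $d$ and $C_z$.

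**Theorem 5.** *Let $m$ be sufficiently large, and suppose that $n\le m^A$ and $\rho\ge m^{-A}$. Put $k=\lceil\sqrt m\,\rceil$. There is a proper symmetric GAP $P\subset\mathbb Z^d$ containing $\{0,1\}^d$, of rank $d\le r=O(1)$, such that:*

* *all but at most $m$ of the $v_i$ are within distance $\sqrt d\,\beta/k$ of the dilate $(\beta/k)\cdot P$;*
* *$|P|=O(\rho^{-1}m^{(d-r)/2})$;*
* *the generators of $P$ have length $O(1+k\beta^{-1}\max_i|v_i|)$.*

Under the normalization $\sum|v_i|^2=1$, this gives [NV, Theorem 2.9]. (The generator bound there omits the term $1$, and so presupposes $\beta=O(\sqrt m)$.) That theorem guarantees only $k\gg\sqrt{m/\log n}$. For $m=\varepsilon n$, our approximation error is $O_\varepsilon(\beta/\sqrt n)$, which matches [NV, Example 2.7].

*Proof.* Rescale so that $\beta=1$, and define $\psi(\xi)=\sum_i\|v_i\cdot\xi\|_{\mathbb T}^2$ on $\mathbb R^d$.

**The level set.** We begin with Gaussian smoothing, as in [TV4] and [NV]. Let $y$ have the law of $|z-z'|$ conditioned to lie in $[1,C_z]$. Since $1-\cos2\pi u\ge8\|u\|_{\mathbb T}^2$,
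$$|\mathbf Ee^{2\pi\mathrm iz\theta}|^2=\mathbf E\cos(2\pi(z-z')\theta)\le\exp(-4\,\mathbf E\|y\theta\|_{\mathbb T}^2).$$
The indicator of the unit ball is at most $e^\pi e^{-\pi|x|^2}$. Fourier inversion of the Gaussian, Jensen's inequality and the substitution $\xi\mapsto\xi/y$ give
$$\rho\le e^\pi\,\mathbf E_y\int_{\mathbb R^d}e^{-2\psi(y\xi)-\pi|\xi|^2}d\xi\le e^\pi\int_{\mathbb R^d}e^{-c(\psi(\xi)+|\xi|^2)}d\xi,\qquad c=2/C_z^2.$$
By (3), there is $t>0$ such that $T=\{\xi:\psi(\xi)+|\xi|^2\le t\}$ has volume $\gg\rho e^{ct/2}$. Its volume is also $O(t^{d/2})$, so $t=O(\log m)$.

**Rounding.** For $N\in\{k,kn\}$, let $a_i^{(N)}\in\mathbb Z^d$ be a nearest integer point to $Nv_i$. The set $S_N=T/N$ lies in $(-\frac12,\frac12)^d$. We regard it as a subset of $\mathbb T^d$, of measure $N^{-d}\operatorname{vol}(T)\ge m^{-O(1)}$. For $\xi\in T$,
$$\big|a_i^{(N)}\cdot\xi/N-v_i\cdot\xi\big|\le\sqrt{dt}/N. \tag{4}$$

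First take $N=kn$. By (4), we have $\sum_i\|a_i^{(N)}\cdot\zeta\|_{\mathbb T}^2\le(2+2d)t$ for all $\zeta\in S_N$. Lemma 4 and (4) then show that all but at most $m$ indices satisfy
$$\sup_{\xi\in T}\|v_i\cdot\xi\|_{\mathbb T}\ll\sqrt{t/m}.$$

Now take $N=k$. Let $X$ consist of $\{0,1\}^d$ and the points $a_i^{(k)}$ for these indices. By (4) and the bound $|\xi|\le\sqrt t$ on $T$, every $a\in X$ has $\|a\|_{S_k}\ll\sqrt{t/m}$. Lemma 3 gives a proper symmetric GAP $P\supseteq X$ of rank $r=O(1)$ with
$$|P|\ll\frac{(t/m)^{r/2}k^d}{\operatorname{vol}(T)}\ll\rho^{-1}m^{(d-r)/2}.$$
We have $r\ge d$ because $P$ contains the unit vectors. The approximation claim follows from $|v_i-a_i^{(k)}/k|\le\sqrt d/k$.

**The generators.** Let $R=\max_{a\in X}|a|\ll1+k\max_i|v_i|$. In the proof of Lemma 3, a basis of $\Gamma$ is a basis of $E$, so $\varphi$ extends to a linear map $E\to\mathbb R^d$. In that proof, apply Lemma 2 with the norm
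$$\|f\|=\max\big(\|f\|_\infty,\ \delta|\varphi(f)|/R\big).$$
We still have $\|f_a\|\le\delta$ for $a\in X$, and hence $N_j\|b_j\|\le5^r\delta$. This implies (2), so the rest of the proof of Lemma 3 is unchanged. It also gives $|\varphi(b_j)|\le5^rR$, as required. ∎
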